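# Current fluctuations for a discrete Atlas model in a dynamic random environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a zero-range process on the half-line with a source at the origin and a bounded concave rate function. The speeds of the sites form a general space-time stationary ergodic field, so no formula for the stationary states is available. We show that these states obey a continuously differentiable equation of state, and we prove the hydrodynamic limit. From any initial configurations with a subcritical density profile, the current fluctuations converge to a stochastic heat equation with Neumann boundary conditions. In the stationary regime, the current at the origin converges to a fractional Brownian motion of Hurst exponent $1/4$. The proof uses concavity to deduce the central limit theorem from the law of large numbers.

## 1. Introduction

In the Atlas model, infinitely many Brownian particles move on the line, and whichever is leftmost is pushed to the right. Dembo and Tsai [7] showed that in equilibrium the leftmost particle rescales to a fractional Brownian motion of Hurst exponent $1/4$. The lattice version is a semi-infinite exclusion process whose first particle is biased. Its gaps form a zero-range process with a source, and the displacement of the first particle is minus the current through the source. Equilibrium fluctuations for such driven particles were studied by Landim and Volchan [16] at fixed density, and by Hernández, Jara and Valentim [10] at diverging density.

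The limit is expected to be universal, but the proofs need a lot of structure. The last section of [10] names three inputs: an explicit invariant measure, the equivalence of ensembles, and a spectral gap estimate. They enter through the Boltzmann–Gibbs principle of Brox and Rost [5]. Out of equilibrium fewer results are known [6, 8, 11, 15], and these also rest on explicit reference measures or on duality.

Explicit measures are fragile. Multiply the jump rate of site $x$ at time $t$ by a factor $c_t(x)$, which may be periodic or may be resampled at regular intervals. Reversibility and the product form are then generally lost. Dynamic environments have been treated for systems with a linear structure, namely the random average process [3], independent walks [12] and symmetric exclusion [19]. We have not found a fluctuation theorem of this kind for a nonlinear system.

In this article we prove one, using none of the three inputs. The field $c$ is stationary and ergodic, it may vanish, and no mixing is assumed. We obtain:

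* a $C^1$ equation of state (Theorem 2.1);
* the hydrodynamic limit and the non-equilibrium fluctuations, assuming only that the initial state has a density profile (Theorem 2.2);
* the fractional Brownian limit of the stationary current (Theorem 2.3).

The idea is as follows. The variance of a current is a sum of squared responses to single jumps. For concave rates, the response to one added particle is monotone in the configuration. It is therefore squeezed between the average responses to adding and to deleting a macroscopic number of particles, and the hydrodynamic limit computes both. The response is also concave in the position of the particle, so its gradient converges too. This replaces the Boltzmann–Gibbs principle.

Several ingredients come from elsewhere. Fluctuations are represented by a linearized random walk in [9]. Concave rates are used to compare second class particles, in asymmetric systems, in [2]. We also use Liggett's coupling [17], Loynes' construction [18], compensated compactness [20] with Minty's monotonicity argument, and correctors related to those of Biskup [4].

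Section 2 defines the model and states the results. Section 3 studies test particles and stationary states and proves Theorem 2.1. Section 4 proves the limit theorems, and Section 5 discusses their scope.

## 2. Notation and definitions

### 2.1. The model

Write $\mathbb N=\{1,2,\dots\}$, $\mathbb N_0=\mathbb N\cup\{0\}$, $\nabla f(x)=f(x+1)-f(x)$ and $\Delta f(x)=\nabla f(x)-\nabla f(x-1)$. Let $g:\mathbb N_0\to[0,1]$ be nondecreasing and concave, with $g(0)=0$ and $g(k)\to1$.

The *environment* is a measurable $[0,1]$-valued field $c=\{c_t(x);t\in\mathbb R,x\in\mathbb Z\}$, stationary and ergodic under space-time shifts. Put
$$Q^\mu_t(x)=\sup_{s\le t}\int_s^t(\mu-c_r(x))\,dr,\qquad \lambda_c=\sup\{\mu:\mathbb E Q^\mu_0(0)<\infty\}\le1 .$$
We assume $\lambda_c>0$. This holds whenever $c$ is bounded away from zero, and it implies $\int^\infty c_t(x)\,dt=\infty$. Two examples will play a special role.

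* **(P)** $c$ is periodic in space and time, with a uniform phase. Then $\lambda_c$ is the smallest time average of $c$ at a site.
* **(I)** $c_t(x)=\gamma_{\lfloor t+U\rfloor,x}$, with $\gamma_{k,x}$ i.i.d. and $U$ independent and uniform on $[0,1]$. Then $\lambda_c=\mathbb E\gamma$.

Given $c$, let the *arrows* from $x$ to $x\pm1$ be independent Poisson processes of points $(t,v)\in\mathbb R\times[0,1]$, with intensity $c_t(x)\,dt\,dv$. An arrow moves one particle if its mark satisfies $v\le g(\eta_{t-}(x))$. Thus a particle leaves $x$ towards each neighbor at rate
$$a_t(x)=c_t(x)\,g(\eta_t(x)),$$
which we call the *activity*. The rates are bounded, so the dynamics is defined from any configuration.

On the half-line $\mathbb N$, particles that reach $0$ disappear, and an independent Poisson source of rate $\lambda$ adds particles at site $1$. We set $a_t(0)=\lambda$. The model of [10] has $c\equiv1$ and $g(k)=\mathbf 1\{k\ge1\}$.

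All processes use the same arrows, and sources of different rates are coupled monotonically. The $\sigma$-field $\mathcal F_t$ contains the whole environment, together with the arrows and sources up to time $t$. It may contain further randomness, provided the later arrows and sources keep their conditional Poisson law. All solutions are adapted.

A *stationary solution* is a solution $\xi$ on $\mathbb R\times\mathbb Z$ with finite mean that is space-time stationary jointly with $c$ and the arrows. Its *density* $\theta$ and *mean activity* $\alpha$ are the space-time ergodic averages of $\xi$ and $a$.

### 2.2. The current fluctuations

Let $J_t(x)$ be the net number of jumps from $x$ to $x+1$ during $[0,t]$. The processes
$$J_t(x)-\int_0^t(a_u(x)-a_u(x+1))\,du \tag{2.1}$$
are orthogonal martingales with brackets $\int_0^t(a_u(x)+a_u(x+1))\,du$.

The *height* is defined by $h_t(0)=-J_t(0)$ and $h_t(x)-h_t(x-1)=\eta_t(x)$. Then $h_t(x)=h_0(x)-J_t(x)$. For a scaling parameter $N$, put
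$$H^N(t,x)=N^{-1}h_{tN^2}(\lfloor xN\rfloor),\qquad A^N(t,x)=a_{tN^2}(\lfloor xN\rfloor).$$
Initial configurations $\eta_0^N$ have *profile* $\rho_0$ if $H^N(0,x)\to\int_0^x\rho_0$ in probability for every $x\geq 0$.

Let $\mathcal T_+$ consist of $\delta_0$ and of the probability measures on $[0,\infty)$ with a continuous, nonincreasing, compactly supported density. Its linear span $\mathcal T$ contains $C_c^\infty([0,\infty))$. For $f\in\mathcal T$ define
$$J_t(f)=\int J_t(\lfloor yN\rfloor)\,f(dy),\qquad X^N_t(f)=\frac{J_{tN^2}(f)-\mathbb E[J_{tN^2}(f)\mid\mathcal F_0]}{\sqrt N}.$$
The choice $f=\delta_0$ gives the current at the origin.

### 2.3. The scaling limit

**Theorem 2.1.** *For each $\lambda\in[0,\lambda_c)$ there is exactly one stationary solution $\xi^\lambda$ with mean activity $\lambda$. Its density is a constant $R(\lambda)$. The function $R$ is convex and continuously differentiable, with $R(0)=0$ and $R'\ge1$.*

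Let $\rho_c=R(\lambda_c-)$, and let $\Phi=R^{-1}$ on $[0,\rho_c)$. The hydrodynamic equation is
$$\partial_tH=\partial_x\Phi(\partial_xH),\qquad \Phi(\partial_xH)|_{x=0}=\lambda,\qquad H(0,x)=\int_0^x\rho_0. \tag{2.2}$$
A solution is a continuous function $H$ such that $\rho=\partial_xH$ takes values in a compact subset of $[0,\rho_c)$ and, for every $\chi\in C_c^\infty([0,\infty))$,
$$\int\chi\,(H_t-H_0)\,dx=-\int_0^t\Big(\lambda\chi(0)+\int\chi'\,\Phi(\rho_s)\,dx\Big)ds .$$

For a measurable coefficient $D$ lying between two positive constants, let $\Gamma_D(t,y;s,x)$ be the Neumann fundamental solution of $\partial_tV=\partial_x(D\,\partial_xV)$ on the half-line. We use the following results of Aronson [1], applied after even reflection.

**(A)** Every continuous weak solution with bounded $\partial_xV$ satisfies $V(t,y)=\int\Gamma_D(t,y;s,x)V(s,x)\,dx$. For $s<t$, the kernel is locally Hölder continuous and lies between two Gaussian kernels. The constants depend only on the bounds for $D$.

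By compactness and uniqueness, $\Gamma_D$ depends continuously on $D$ under local convergence in measure.

**Theorem 2.2.** *Let $0<\lambda<\lambda_c$, and let $\eta_0^N$ have a profile $\rho_0$ with $\sup\rho_0<\rho_c$.*

*(i) Equation (2.2) has a unique solution $H$, and $H^N(t,x)\to H(t,x)$ in probability for all $t,x\ge0$.*

*(ii) Given $\mathcal F_0$, the finite-dimensional distributions of $\{X^N_t(f);t\ge0,f\in\mathcal T\}$ converge, in probability, to those of the solution of*
$$\partial_tX=\partial_x\big(\Phi'(\rho)\,\partial_xX\big)+\sqrt{2\Phi(\rho)}\,\dot{\mathcal W},\qquad X_0=0,$$
*with Neumann boundary conditions. Here $\dot{\mathcal W}$ is space-time white noise. Explicitly,*
$$X_t(f)=\int_0^t\!\!\int_0^\infty p_s(x)\sqrt{2\Phi(\rho(s,x))}\,\mathcal W(ds,dx),\qquad p_s(x)=\int\Gamma_{\Phi'(\rho)}(t,y;s,x)\,f(dy). \tag{2.3}$$

**Theorem 2.3.** *Let $0<\lambda<\lambda_c$. The half-line process has a unique solution that is stationary in time jointly with $c$, the arrows and the source. For this solution, given $c$, the finite-dimensional distributions of*
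$$N^{-1/2}\big(J_{tN^2}(0)-\mathbb E[J_{tN^2}(0)\mid c]\big)$$
*converge, in probability, to those of the fractional Brownian motion with covariance*
$$2\lambda\sqrt{R'(\lambda)/\pi}\;\big(\sqrt t+\sqrt s-\sqrt{|t-s|}\big).$$
*In examples (P) and (I), the process $N^{-1/2}J_{tN^2}(0)$ has the same limit, without centering or conditioning.*

## 3. On test particles and stationary states

### 3.1. Comparison

The dynamics preserves two orders. If $\eta\le\eta'$ and the sources are ordered, then $\eta\le\eta'$ at all later times. If the sources are equal, an inequality $h-h'\le k$ is also preserved. Indeed, if equality holds at $x$, then $\eta(x)\ge\eta'(x)$ and $\eta(x+1)\le\eta'(x+1)$, so no arrow across this bond can increase $h-h'$.

Add one particle to a solution $\eta$. This *test particle* follows the arrows with marks in $(g(\eta),g(\eta+1)]$, and these arrows do not affect $\eta$. Given $c$ and the whole path of $\eta$, it is therefore a random walk $Y$ with generator $b_t\Delta$, where
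$$b_t(x)=c_t(x)\,\big[g(\eta_t(x)+1)-g(\eta_t(x))\big]. \tag{3.1}$$
Since $g$ is concave, *$b$ is nonincreasing in $\eta$.* We write $E^b_{s,x}$ for the expectation over the walk started from $x$ at time $s$. On the half-line, the walk is absorbed at $0$.

**Lemma 3.1.** *Let $\phi$ be bounded and concave on $\mathbb N_0$ with $\phi(0)=0$, and put $\psi^b_s(x)=E^b_{s,x}\phi(Y_T)$. Then $\psi^b_s(x)$ is concave in $x$, nondecreasing in $x$ and in $s$, and nonincreasing in $b$. On $\mathbb Z$, the quantity*
$$\Sigma^b_T=E^b_{0,0}\int_0^Tb_u(Y_u)\,du=\tfrac12E^b_{0,0}Y_T^2$$
*is nondecreasing in $b$.*

*Proof.* The function $m=-\Delta\psi^b$ solves $-\partial_sm=\Delta(bm)$, with $bm=0$ at the origin. This equation preserves positivity. So $\psi^b_s$ is concave, and it is nondecreasing because it is bounded. Also $\partial_s\psi^b=bm\ge0$. If $b'\ge b$, Duhamel's formula gives
$$\psi^b_s(x)-\psi^{b'}_s(x)=E^{b'}_{s,x}\int_s^T\big((b'-b)m\big)(u,Y_u)\,du\ge0 .$$
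The same argument on $\mathbb Z$ with $\phi(x)=-x^2$ proves the last claim. ∎

### 3.2. A quadratic identity

By (2.1), for smooth compactly supported $\chi$,
$$\int\chi\,(H^N_t-H^N_0)\,dx=-\int_0^t\Big(\lambda\chi(0)+\int\chi'A^N_s\,dx\Big)ds+o(1) \tag{3.2}$$
in $L^2$, uniformly on bounded time intervals. On $\mathbb Z$ the boundary term is absent. The function $H^N$ is monotone in $x$. Hence, if these integrals converge to those of a continuous function, then $H^N$ converges locally uniformly away from the boundary.

For a stationary solution, the ergodic theorem gives $A^N\to\alpha$ weakly and $H^N_0(x)\to\theta_0x$ for some $\theta_0$. By (3.2), $H^N(t,x)\to\theta_0x$ locally uniformly in probability. Averaging in space and time shows that $\theta_0=\theta$.

**Lemma 3.2.** *(a) Consider two sequences of solutions in an open macroscopic region away from the boundary. Suppose that the differences of their $H^N$ and of their $A^N$ converge jointly in law, locally uniformly and weakly respectively, to $V$ and $B$. If $\partial_xV$ is bounded, then $B\,\partial_xV\ge0$ a.e.*

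*(b) Every stationary solution satisfies $\mathbb E[\xi a]=\mathbb E[\alpha+\theta\alpha]$.*

*Proof.* Put $w=h-h'$, $\tilde a=a-a'$ and
$$e=(\eta-\eta')\tilde a-|\tilde a|=(|\eta-\eta'|-1)|\tilde a|\ge0 .$$
The process $w(x)$ has drift $\nabla\tilde a(x)$, and it makes unit jumps at rate $|\tilde a(x)|+|\tilde a(x+1)|$. Let a bar denote the average of the values at $x-1$ and $x$. Summation by parts shows that the drift of $\sum\chi w^2$ is
$$-2\sum_x\bar\chi(x)e(x)-2\sum_x\tilde a(x)\bar w(x)\,\nabla\chi(x-1).$$
Take $\chi$ smooth on the macroscopic scale and compactly supported in space-time. After stopping to keep $|w|\le CN$, the martingale part has order $N^{5/2}$. Therefore
$$N^{-3}\!\int\!\sum_x\bar\chi e\,du\;\longrightarrow\;\iint\Big(\tfrac12\partial_t\chi\,V^2-\partial_x\chi\,VB\Big)=\iint\chi\,B\,\partial_xV .$$
The last equality follows from $\partial_tV=\partial_xB$ by mollification. This proves (a). For (b), take $\eta=\xi$ and $\eta'=0$, and apply the ergodic theorem to $e=\xi a-a$. ∎

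### 3.3. Stationary states

**Lemma 3.3.** *Let $\xi,\xi'$ be stationary solutions that are jointly stationary and adapted. Almost surely, either $\xi\equiv\xi'$, or they are ordered and the larger one has strictly larger density and strictly larger mean activity.*

*Proof.* The mean of $|\xi-\xi'|$ is constant in time, so discrepancies of opposite signs never annihilate. Suppose that both signs occur at some time, at sites $x<y$. Since $\int^\infty c=\infty$, with positive conditional probability arrows with marks below $g(1)$ push all particles of both copies from $[x,y)$ to $y$, before any other arrow touches $[x,y]$. This forces an annihilation. So the copies are ordered, and by stationarity the order does not depend on time.

If $\xi\le\xi'$ and $\xi\not\equiv\xi'$, then $\theta<\theta'$ by the ergodic theorem. The event $\{\theta<\theta',\alpha=\alpha'\}$ is determined by the past, and on it no discrepancy ever moves. But the same pushing moves a discrepancy with positive conditional probability. So this event is null. ∎

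Consider the box $\Lambda_n=\{1,\dots,n\}$, with absorption at $0$ and $n+1$ and a source of rate $\lambda$ at each end. Let $\eta^{\lambda,n}$ be the increasing limit, as $S\to\infty$, of the solutions started empty at time $-S$.

**Lemma 3.4.** *Let $\lambda<\lambda_c$. There is a unique stationary solution $\xi^\lambda$ with mean activity $\lambda$. It is a function of $c$ and the arrows, and its density $R(\lambda)$ is constant. Moreover, for $x\in[0,1]$,*
$$n^{-1}\sum_{y\le xn}\eta^{\lambda,n}_0(y)\to R(\lambda)x\quad\text{in }L^1 .$$

*Proof. Step 1: an a priori bound.* Let $\mathcal G$ be the inverse of $-\Delta$ on $\Lambda_n$ with zero boundary values. The drift of $\eta$ is $\Delta(a-\lambda)$, and each jump $v$ satisfies $\langle v,\mathcal Gv\rangle=n/(n+1)$. So the drift of $\langle\eta,\mathcal G\eta\rangle$ is at most
$$-2\sum\eta(a-\lambda)+2\sum a+2\lambda .$$
Starting from the empty configuration, we obtain
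$$\frac1T\int_0^T\sum_x\mathbb E[\eta(a-\lambda)]\,dt\le\frac1T\int_0^T\sum_x\mathbb Ea\,dt+\lambda . \tag{3.3}$$

Fix $\mu\in(\lambda,\lambda_c)$ and $\beta>0$ such that $g(K)\mu-\lambda\ge\beta$ for all large $K$. With $F=(\eta(x)-K)^+$,
$$\eta(a-\lambda)\ge(\eta\wedge K)(a-\lambda)+\beta F-g(K)(\mu-c)F . \tag{3.4}$$
The process $Q=Q^\mu(x)$ is Lipschitz in time and satisfies $\partial_tQ\ge\mu-c$. The drift of $F$ is bounded in absolute value by $2\cdot\mathbf 1\{\eta\ge K\}$. Integration by parts gives
$$\int_0^T\mathbb E[(\mu-c)F]\,dt\le\mathbb E[Q_TF_T-Q_0F_0]+2\int_0^T\mathbb E[Q;\eta\ge K]\,dt . \tag{3.5}$$
From the empty start, $\mathbb E[Q_TF_T]\le2T\,\mathbb EQ$. Also $\mathbb E\eta_t$ increases to $\mathbb E\eta^{\lambda,n}$. Hence (3.3)–(3.5) yield $\sum_x\mathbb E\eta^{\lambda,n}(x)\le Cn$.

For the process $\eta^{\lambda,n}$, the function $\mathbb Ea$ is harmonic, so it equals $\lambda$. The first term on the right of (3.5) vanishes, being the mean of an integrable difference of identically distributed variables. Letting $T\to\infty$ in (3.3), we find for $\eta^{\lambda,n}$
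$$\frac1n\sum_x\mathbb E\big[(\eta\wedge K)(a-\lambda)+\beta(\eta-K)^+-2Q\mathbf 1\{\eta\ge K\}\big]\le\lambda+\frac\lambda n . \tag{3.6}$$

*Step 2: the local limit.* View $c$, the arrows and $\eta^{\lambda,n}$ from a uniformly chosen site of $\Lambda_n$, with $c$ in the $L^1_{\rm loc}$ topology. By Step 1 these laws are tight. Every subsequential limit is a stationary solution $\xi$ with $\mathbb E\alpha=\lambda$. Along a further subsequence, let
$$\sigma=\lim n^{-1}\sum_x\mathbb E\eta^{\lambda,n}(x)-\mathbb E\xi\ge0$$
be the mass lost in the limit. Letting $n\to\infty$ and then $K\to\infty$ in (3.6) gives $\mathbb E[\xi(a-\lambda)]+\beta\sigma\le\lambda$. By Lemma 3.2(b), this says
$$\operatorname{Cov}(\theta,\alpha)+\beta\sigma\le0 . \tag{3.7}$$

*Step 3: identification.* Any two stationary solutions can be realized as conditionally independent given $c$ and the arrows. The pair is again stationary and adapted. Do this with two copies $\xi,\xi'$ of the limit.

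The environment and arrows form an ergodic system, so the conditional law of $(\theta,\alpha)$ given them is deterministic. Thus $(\theta,\alpha)$ and $(\theta',\alpha')$ are independent, and
$$2\operatorname{Cov}(\theta,\alpha)=\mathbb E[(\theta-\theta')(\alpha-\alpha')].$$
By Lemma 3.3 and (3.7), $\xi\equiv\xi'$ and $\sigma=0$. Hence $\xi$ is a function of $c$ and the arrows, $\theta$ is constant, and $\alpha=\lambda$. Lemma 3.3 also gives uniqueness, so the whole sequence converges.

Finally, $\sigma=0$ gives uniform integrability. Averages of $\eta_0^{\lambda,n}$ over long fixed blocks are therefore close to $R(\lambda)$ in $L^1$, on average over the position of the block. This proves the last assertion. ∎

### 3.4. The equation of state

The rates (3.1) can vanish for long periods, so the differentiability of $R$ needs an argument. In this subsection all fields are stationary functions of $c$ and the arrows.

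**Lemma 3.5.** *Let $b$ be a $[0,1]$-valued field with $\limsup_T\mathbb E\Sigma^b_T/T>0$. Then $\Sigma_T^b/T$ converges in probability to a constant $D(b)>0$. If $\underline b$ satisfies the same hypothesis, $b_k\ge\underline b$ and $\mathbb P(b_k\ne b)\to0$, then $D(b_k)\to D(b)$.*

*Proof.* Call an integrable field $m\ge0$ a *forward density* for $b$ if $\partial_tm=\Delta(bm)$, and a *backward density* if $-\partial_tm=\Delta(bm)$.

*Step 1: compactness.* Suppose that $\mathbb P(b_k\ne b)\to0$, and that fields $m_k\ge0$ satisfy
$$\mathbb Em_k\le1,\qquad\mathbb E[b_km_k^2]\le1,\qquad\mathbb E[b_km_k]\to\delta,\qquad\partial_tm_k-\Delta(b_km_k)\to0\text{ in }L^1 .$$
Along a subsequence, almost surely $b_k=b$ eventually. By Komlós' theorem [14], an $L^1$-bounded sequence has a subsequence whose Cesàro means converge almost surely. Let $m$ be such a limit for $m_k$. The Cesàro means of $b_km_k$ are bounded in $L^2$, so they converge to $bm$ in $L^1$. Thus $m$ is a forward density with
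$$\mathbb Em\le1,\qquad\mathbb E[bm^2]\le1,\qquad\mathbb E[bm]=\delta .$$
The same holds for backward densities.

*Step 2: existence.* Let $\Sigma(s,x)=E^b_{s,x}\int_s^Tb_u(Y_u)\,du$. Then $m=1+\Delta\Sigma$ solves the backward equation with terminal value $1$, and $-\partial_s\Sigma=bm$. Summation by parts gives $\partial_s\mathbb E(\nabla\Sigma)^2=2\mathbb E[bm(m-1)]$. Hence
$$\int_0^T\mathbb E[bm^2]\,ds\le\int_0^T\mathbb E[bm]\,ds=\mathbb E\Sigma_T^b\le T .$$
Let $m_T(s,x)$ be the average, over $u\in[0,T]$, of the solutions with terminal value $1$ at time $s+u$. This field is stationary and has mean one. It solves the backward equation up to an error at most $2/T$ in $L^1$. Step 1 yields a backward density with $\mathbb E[bm]=\limsup\mathbb E\Sigma^b_T/T$.

Time reversal yields a forward density in the same way. It has the same value of $\mathbb E[bm]$, because the forward solution started from $1$ at time $0$ satisfies $\mathbb E[b_um_u]=\mathbb E\,E^b_{0,0}b_u(Y_u)$, by translation invariance.

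*Step 3: the law of large numbers.* Let $m^*$ be a nonzero backward density. Define $\Theta$ by $\Delta\Theta=m^*$, $\partial_t\Theta=-bm^*$ and $\Theta(0,0)=\Theta(0,1)=0$. The argument following (3.2), with convexity in place of monotonicity, gives
$$N^{-2}\Theta(tN^2,\lfloor xN\rfloor)\to\tfrac12x^2\,\mathbb Em^*-t\,\mathbb E[bm^*]$$
locally uniformly in probability. The process $\Theta(t,Y_t)$ is a local martingale. Stop it at time $T$ or on leaving $[-K\sqrt T,K\sqrt T]$. The exit comes first with probability at most $2/K^2$. Letting $T\to\infty$ and then $K\to\infty$, we get
$$\Sigma^b_T/T\to D(b):=\mathbb E[bm^*]/\mathbb Em^* .$$

*Step 4: a pairing identity.* Let $b\ge\underline b$. Let $m$ be a forward density for $b$, and $m^*$ a nonzero backward density for $\underline b$. Choose $w,w^*$ with backward differences $m,m^*$, and with $\partial_tw=\nabla(bm)$ and $\partial_tw^*=-\nabla(\underline bm^*)$. Differentiating $\sum\chi ww^*$ and summing by parts as in Lemma 3.2 gives
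$$\int\!\sum\bar\chi\,(b-\underline b)mm^*=\int\!\sum\Big(\partial_t\chi\,ww^*-\nabla\chi(x-1)\,\big(bm\,\bar w^*-\underline bm^*\,\bar w\big)\Big).$$
As before, $w/N$ and $w^*/N$ converge locally uniformly to $x\,\mathbb Em$ and $x\,\mathbb Em^*$. Divide by $N^3$ and apply the ergodic theorem, noting that the field on the left is nonnegative. We obtain
$$\mathbb E[(b-\underline b)mm^*]=\mathbb Em^*\,\big(\mathbb E[bm]-D(\underline b)\,\mathbb Em\big). \tag{3.8}$$
Taking $\underline b=b$ shows that $\mathbb E[bm]=D(b)\,\mathbb Em$. In particular, the densities from Step 2 have mean one.

*Step 5: continuity.* Let $m_k$ be the forward densities for $b_k$ from Step 2, and let $m^*$ be a backward density of mean one for $\underline b$. Suppose that $D(b_k)\to\delta$ along a subsequence, and let $m$ be given by Step 1. By (3.8),
$$D(b_k)-D(\underline b)=\mathbb E[(b_k-\underline b)m_km^*].$$
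Fatou's lemma for the Cesàro means, followed by (3.8) again, gives
$$\delta-D(\underline b)\ge\mathbb E[(b-\underline b)mm^*]=\delta-D(\underline b)\,\mathbb Em .$$
Since $D(\underline b)>0$, we have $\mathbb Em=1$. So $\delta=\mathbb E[bm]=D(b)$. ∎

*Proof of Theorem 2.1.* Let $b^\lambda$ be the rate (3.1) for $\xi^\lambda$. For $\mu<\lambda<\lambda_c$, Lemma 3.3 gives $d=\xi^\lambda_0-\xi^\mu_0\ge0$. We claim that
$$\mathbb E[d(0)\,\Sigma_T^{b^\lambda}]\le(\lambda-\mu)T\le\mathbb E[d(0)\,\Sigma_T^{b^\mu}]. \tag{3.9}$$
Add to $\xi_0^\mu$ the particles of $d$ that lie in $\Lambda_n$, one at a time. Each is a test particle with rates $b$ between $b^\lambda$ and $b^\mu$, and it raises $\int_0^T\sum_xa_u(x)\,du$ by $\int_0^Tb_u(Y_u)\,du$. The rates are bounded, so the total mean increase is $n(\lambda-\mu)T+o(n)$. Lemma 3.1 now gives (3.9).

The upper bound in (3.9) shows that every $b^\mu$ with $\mu<\lambda_c$ satisfies the hypothesis of Lemma 3.5. Letting $T\to\infty$,
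$$0<D(b^\lambda)\le\frac{\lambda-\mu}{R(\lambda)-R(\mu)}\le D(b^\mu)\le1 .$$
So $R$ is locally Lipschitz. Since $\mathbb P(b^\lambda\ne b^\mu)\le R(\lambda)-R(\mu)$, Lemma 3.5 shows that $\lambda\mapsto D(b^\lambda)$ is continuous. Therefore $R'(\lambda)=1/D(b^\lambda)$, which is continuous, nondecreasing and at least $1$. ∎

## 4. Proofs

### 4.1. The hydrodynamic limit

If $H$ and $H'$ solve (2.2), then $H'-H$ solves the linear Neumann problem with coefficient
$$D=\int_0^1\Phi'\big(\rho+r(\rho'-\rho)\big)\,dr . \tag{4.1}$$
Uniqueness follows from (A). On an interval $[0,\ell]$, with $\Phi(\partial_xH)=0$ at $\ell$, it follows from the $L^2$ energy estimate.

*Proof of Theorem 2.2(i).* Choose $\bar\lambda\in[\lambda,\lambda_c)$ with $\rho_0\le R(\bar\lambda)$. We first work in $\Lambda_n$, where $n=\lfloor\ell N\rfloor$, with a source only at the left end.

By Lemma 3.4, we can delete particles from $\eta_0^{\bar\lambda,n}$ to obtain a configuration with profile $\rho_0$. The resulting solution stays below $\eta^{\bar\lambda,n}$. By (3.2), along subsequences $(H^N,A^N)$ converges in law to a pair $(H,A)$ with $0\le\partial_xH\le R(\bar\lambda)$. The convergence of $H^N$ is locally uniform in the interior. At each fixed time it holds up to the endpoints, by the domination and Lemma 3.4.

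Apply Lemma 3.2(a) to this solution and $\xi^\mu$. For all rational $\mu\in[0,\lambda_c)$,
$$(\partial_xH-R(\mu))(A-\mu)\ge0\quad\text{a.e.}$$
Since $R$ is continuous and strictly increasing, and $A\ge0$, this forces $A=\Phi(\partial_xH)$. So the limit is the unique solution $H^\ell$ on $[0,\ell]$. Any other initial configuration with profile $\rho_0$ has heights within $o(N)$ of this one. By height comparison, it has the same limit.

The half-line solution dominates the box solution. The extra particles enter the box from $n+1$ at rate at most one, and we discard them if they return to $n+1$. Once labelled, each moves as a martingale with jump rate at most two. It reaches $3n/4$ with probability at most $C/n$. It then reaches $n/2$ within time $tN^2$ with probability at most $Ct/\ell^2$.

For $x\le n/2$, the difference of the two heights at $x$ counts the extra particles in $\{0,\dots,x\}$, absorbed ones included. Its mean is therefore at most $Ct^2N/\ell^3$. Hence $H^\ell$ converges as $\ell\to\infty$, and $H^N$ converges to the same limit. The densities $\partial_xH^\ell$ increase with $\ell$, so this limit solves (2.2). ∎

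We record a consequence. Let $\rho^\varnothing$ be the density for $\rho_0=0$. By uniqueness it is self-similar, so $\Phi(\rho^\varnothing(t,x))=F(x/\sqrt t)$, where
$$F''=-\tfrac z2R'(F)F',\qquad F(0)=\lambda,\qquad F\ge0 .$$
The derivative $F'$ vanishes everywhere or nowhere, so $F>0$. Thus
$$\rho(t,\cdot)\ge\rho^\varnothing(t,\cdot)>0\ \text{ for }t>0,\qquad\rho^\varnothing(t,\cdot)\to R(\lambda)\ \text{ locally uniformly as }t\to\infty . \tag{4.2}$$

### 4.2. The martingale decomposition

Fix $f\in\mathcal T_+$ and $T=tN^2$. Put $\phi(x)=f([0,x))$ and $\phi^N(x)=\phi(x/N)$. Then $\phi^N$ is concave with values in $[0,1]$, and $J_u(f)=\sum_x\nabla\phi^N(x)J_u(x)$.

Restart the process at time $u$ from a configuration $\zeta$. Let $G_u(\zeta)$ be the expectation of $J_T(f)-J_u(f)$ given $c$. Let $\psi_u(\zeta;x)$ be the corresponding expectation of $\psi_u^b(x)$, with terminal function $\phi^N$. A test particle placed at $x$ changes the current by $\phi^N(Y_T)-\phi^N(x)$. Hence
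$$G_u(\zeta+\delta_x)-G_u(\zeta)=\psi_u(\zeta;x)-\phi^N(x). \tag{4.3}$$
By Lemma 3.1, $\psi_u(\zeta;x)$ is concave in $x$ and nondecreasing in $\zeta$.

The martingale $Z_u=\mathbb E[J_T(f)\mid\mathcal F_u]$ equals $J_u(f)+G_u(\eta_u)$. By the martingale representation for Poisson processes, it is the compensated sum of its jumps. By (4.3), a move from $x$ to $x+1$ changes it by $z_u^+(x)$, and a move from $x+1$ to $x$ changes it by $-z_u^-(x)$, where
$$z_u^+(x)=\nabla\psi_u(\eta_u-\delta_x;x),\qquad z_u^-(x)=\nabla\psi_u(\eta_u-\delta_{x+1};x).$$
Here removing a particle from $0$ or from an empty site does nothing. Thus
$$\langle Z\rangle_T=\int_0^T\sum_{x\ge0}\big(a_u(x)z_u^+(x)^2+a_u(x+1)z_u^-(x)^2\big)\,du . \tag{4.4}$$

From now on $b$ is the rate (3.1) of the process $\eta$ itself. Concavity in $x$ and monotonicity in $\zeta$ give
$$0\le z_u^\pm(x)\le\frac{\mathbb E[\psi_u^b(x+1)\mid\mathcal F_u]}{x+1}\le\frac1{x+1}. \tag{4.5}$$
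For $y\le k$ we have $\psi^b_u(y)/y\le\min\{\psi_u^b(1),\psi_u^b(k)/y\}$. Since $\sum_{y\ge1}\min\{p,q/y\}^2\le2pq$, it follows that
$$\sum_{y\le k}\big(\psi_u^b(y)/y\big)^2\le2\,\psi_u^b(1)\,\psi_u^b(k). \tag{4.6}$$
So we need to control $I_{S,T}=\int_S^T\psi_u^b(1)\,du$.

Fix $\varepsilon_0>0$ with $\lambda+\varepsilon_0<\lambda_c$. Let $J^\varnothing_{S,T}$ be the current at the origin during $[S,T]$ for the process started empty at time $S$ with source rate $\lambda+\varepsilon_0$.

**Lemma 4.1.** *The nonnegative variables $J^\varnothing_{S,T}/\sqrt{T-S}$, for $T-S\ge1$, are uniformly integrable. Moreover,*
$$\varepsilon_0I_{S,T}\le\mathbb E\big[J^\varnothing_{S,T}-(J_T(0)-J_S(0))\,\big|\,c,\eta\big].$$

*Proof.* Adding particles can only decrease the current at the origin. So $J^\varnothing_{S,T}$ is at most the corresponding current in $\Lambda_n$ with one source, where $n=\lceil\sqrt{T-S}\rceil$. That current is the number of particles in the box plus the number absorbed at $n+1$.

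The first number is at most $\sum_x\eta_T^{\lambda+\varepsilon_0,n}(x)$, which is controlled by Lemma 3.4. The successive steps of labelled particles are independent fair coin tosses. So the second number is dominated by a Poisson variable of mean $(T-S)/(n+1)$. This proves uniform integrability.

Now raise the source rate of $\eta$ by $\varepsilon_0$ during $[S,T]$, adding the extra particles in chronological order. Each is a test particle with rates at most $b$. One added at time $u$ therefore survives until $T$ with conditional probability at least $\psi_u^b(1)$. The current at the origin increases by the number of survivors, and the new current is at most $J^\varnothing_{S,T}$. ∎

### 4.3. The linear response

The next proposition takes the place of the Boltzmann–Gibbs principle. Let $p_s$ be as in (2.3), and put $\Psi_s(x)=\int_0^xp_s$.

**Proposition 4.2.** *Let $0<s<t$ and $x_N/N\to x>0$. Let $\zeta^N$ be any $\mathcal F_{sN^2}$-measurable configurations with profile $\rho_s$. Then, in probability,*
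$$\psi_{sN^2}(\zeta^N;x_N)\to\Psi_s(x),\qquad N\,\nabla\psi_{sN^2}(\zeta^N;x_N)\to p_s(x).$$

*Proof.* We omit the index $sN^2$. Let $\Psi^N$ be the linear interpolation of $y\mapsto\psi(\zeta^N;yN)$. It is concave with values in $[0,1]$, hence uniformly Lipschitz on compact subsets of $(0,\infty)$.

Take $\chi\ge0$ continuous and compactly supported in $(0,\infty)$, and $\varepsilon>0$ small. Add $O(N)$ particles at sites $y_i^+$, or delete $O(N)$ particles from sites $y_i^-$, all within the rescaled support of $\chi$. Choose them so that the new configurations $\zeta^\pm$ have profiles $(1\pm\varepsilon\chi)\rho_s$. Apply (4.3) one particle at a time, and use monotonicity in the configuration:
$$\sum_i\big(\psi(\zeta^N;y_i^+)-\phi^N(y_i^+)\big)\le G(\zeta^+)-G(\zeta^N),$$
$$\sum_i\big(\psi(\zeta^N;y_i^-)-\phi^N(y_i^-)\big)\ge G(\zeta^N)-G(\zeta^-).$$

The currents of the coupled processes differ by at most the number of added or deleted particles. So Theorem 2.2(i) and bounded convergence identify the limits of the right-hand sides divided by $N$.

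Let $V$ be the difference between the perturbed and unperturbed solutions of (2.2), restarted at time $s$. Thus $V_s(y)=\pm\varepsilon\int_0^y\chi\rho_s$. By (A) and integration by parts,
$$\frac{G(\zeta^\pm)-G(\zeta^N)}N\to\int(V_s-V_t)\,df=\pm\varepsilon\int\chi\rho_s\,(\Psi_s^{\pm\varepsilon}-\phi),$$
where $\Psi^{\pm\varepsilon}$ is defined like $\Psi$, with the coefficient (4.1). Hence, up to errors that vanish in probability,
$$\int\chi\rho_s\Psi_s^{-\varepsilon}\le\int\chi\rho_s\Psi^N\le\int\chi\rho_s\Psi_s^{+\varepsilon}.$$

The function $V$ is monotone in $y$ and bounded by $C\varepsilon$. So the perturbed densities tend to $\rho$ in $L^1_{\rm loc}$ as $\varepsilon\to0$. Since $\Phi\in C^1$, the coefficients (4.1) tend to $\Phi'(\rho)$ in measure, and $\Psi^{\pm\varepsilon}_s\to\Psi_s$.

We conclude that $\int\chi\rho_s\Psi^N\to\int\chi\rho_s\Psi_s$ for every $\chi$. By (4.2) and equicontinuity, $\Psi^N\to\Psi_s$ locally uniformly on $(0,\infty)$, in probability. The functions $\Psi^N$ are concave and the limit is $C^1$, so their derivatives converge as well. ∎

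### 4.4. The convergence

*Proof of Theorem 2.2(ii).* Changing $\eta_0^N$ on an event of vanishing probability, we may assume that $h_0(N)\le CN$. For $T=tN^2$,
$$N^{-1}\sum_{x<N}J_T(x)-h_0(N)\le J_T(0)\le J_{0,T}^\varnothing .$$
By (2.1), the average on the left has $L^2$ norm $O(N)$. So $J_T(0)/N$ is uniformly integrable for each $t$. By Lemma 4.1, $I_{0,T}/N$ is uniformly integrable, and with $S=(t-\delta)N^2$,
$$\limsup_NN^{-1}\mathbb EI_{S,T}\le C\big(\sqrt\delta+|H(t,0)-H(t-\delta,0)|\big).$$

Consider the part of $\langle Z\rangle_T/N$ that comes from outside the macroscopic region $(0,t-\delta]\times[\varepsilon,1/\varepsilon]$. By (4.5), (4.6), Jensen's inequality and the monotonicity of $\psi_u^b$ in $u$, its mean is at most
$$C\varepsilon+\frac4N\,\mathbb EI_{S,T}+4\,\mathbb E\Big[\psi_S^b(\lceil\varepsilon N\rceil)\,\frac{I_{0,T}}N\Big]. \tag{4.7}$$
By Proposition 4.2 and (A),
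$$\mathbb E\psi_S^b(\lceil\varepsilon N\rceil)\to\Psi_{t-\delta}(\varepsilon)\le C\varepsilon/\sqrt\delta .$$
By uniform integrability, (4.7) vanishes when we let $N\to\infty$, then $\varepsilon\to0$, then $\delta\to0$.

Inside the region, $Nz^\pm$ is bounded by (4.5). It converges in probability to $p_s(x)$ at each point, by Proposition 4.2 applied to $\eta_{sN^2}$ with one particle removed. So it converges in $L^1$. Also $A^N\to\Phi(\rho)$ weakly in probability, by (3.2) and part (i). Therefore
$$N^{-1}\langle Z\rangle_T\to\int_0^t\!\!\int_0^\infty2\Phi(\rho)\,p_s(x)^2\,dx\,ds$$
in probability. The same argument, with the Cauchy–Schwarz inequality outside the region, identifies the cross brackets for finitely many pairs $(t_i,f_i)$.

The jumps of $Z/\sqrt N$ are at most $N^{-1/2}$. A sequence of martingales with uniformly vanishing jumps, whose brackets converge in probability to constants, has Gaussian limits with those variances [21]. Applying this to linear combinations, conditionally on $\mathcal F_0$, proves (ii). ∎

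### 4.5. Proof of Theorem 2.3

*Step 1: the stationary solution.* Here $\mathcal F_u$ is generated by $c$ and by the arrows and source up to time $u$. Let $\eta^S$ start empty at time $-S$, and let $\eta$ be its increasing limit as $S\to\infty$, allowing infinite values for the moment.

The mean total mass of $\eta_0^S$ is $\int_0^S(\lambda-\mathbb Ea_0^u(1))\,du$, and the integrand is nonincreasing. By Lemma 4.1 this mass is at most $C\sqrt S$. Hence
$$0\le\lambda-\mathbb Ea_0^S(1)\le C/\sqrt S,\qquad\mathbb EJ_T(0)=0 . \tag{4.8}$$

Take $S=KN^2$. Then $\eta_0^S$ has profile $\rho^\varnothing(K,\cdot)$, which tends to $R(\lambda)$ as $K\to\infty$ by (4.2). Fix $x>0$ and a small $\varepsilon>0$. Let $\mathcal E$ be the event that $\eta_0-\eta_0^S$ has at least $\varepsilon N$ particles in $[1,xN]$. Let $\zeta$ be $\eta_0^S$ together with $\lfloor\varepsilon N\rfloor$ particles spread evenly over $[xN,(x+1)N]$.

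Write $J,J^S,J^\zeta$ for the three currents at the origin during $[0,N^2]$. On $\mathcal E$, height comparison gives $J\le J^\zeta$. Theorem 2.2(i) and the lower bound in (A) give $J^S-J^\zeta\ge\kappa N$ with probability tending to one, where $\kappa>0$ does not depend on $K$. On the other hand, $J^S-J\ge0$ has mean at most $CN/\sqrt K$, by (4.8). Hence
$$\limsup_N\mathbb P(\mathcal E)\le C/(\kappa\sqrt K).$$
Letting $K\to\infty$ shows that $\eta$ is finite and has the constant profile $R(\lambda)$.

Any other time-stationary solution dominates $\eta$. For both solutions, $\mathbb Ea$ is bounded and harmonic, so it equals $\lambda$. The pushing argument of Lemma 3.3 then shows that they coincide.

*Step 2: the remote past.* Let $Z_u=\mathbb E[J_T(0)\mid\mathcal F_u]$ for $u\le T$. By the zero-one law, $Z_{-\infty}=\mathbb E[J_T(0)\mid c]$. We claim that for $S\ge1$,
$$\mathbb E(Z_{-S}-Z_{-\infty})^2\le CT/\sqrt S . \tag{4.9}$$

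Take $f=\delta_0$, so that $\psi$ is a survival probability, and indicate the terminal time by a superscript. For any fixed rates $b$, the function $v(r)=\nabla\psi_0^{b,r}(x)$ is unimodal in $r$. For $x=0$ it is nonincreasing. For $x\ge1$, let $P_r$ be the transition kernel of the killed walk. Then
$$v'(r)=b_r(1)\big(P_r(x,1)-P_r(x+1,1)\big).$$
Switching two independent walks at their first meeting gives the Karlin–McGregor inequality [13]:
$$P_r(x,1)P_r(x+1,y)\ge P_r(x,y)P_r(x+1,1)\qquad(y\ge1).$$
So if $P_r(x+1,1)>P_r(x,1)$ at some time, then $P_r(x+1,\cdot)\ge P_r(x,\cdot)$ at that time, and hence at all later times. This proves unimodality.

On $[S,\infty)$ we have $0\le v\le\psi_0^{b,S}(x+1)/(x+1)$, and the total variation of $v$ is at most twice this bound. Now average over the evolution, and use monotonicity in the configuration. The functions $r\mapsto z_0^{\pm,r}(x)$ are then bounded on $[S,\infty)$ by
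$$M_x=\psi_0^S(\eta_0;x+1)/(x+1),$$
and their total variation there is at most $2M_x$. Therefore
$$\int_S^\infty\big(z_0^{\pm,r+T}(x)-z_0^{\pm,r}(x)\big)^2dr\le2TM_x^2 .$$

At a negative time, the jumps of $Z$ are the differences of the jumps for the terminal times $T$ and $0$. By stationarity and (4.6), the left side of (4.9) is at most
$$4T\,\mathbb E\sum_xM_x^2\le8T\,\mathbb E\psi_0^S(\eta_0;1).$$
Survival probabilities decrease with the terminal time. So stationarity, Lemma 4.1 and (4.8) give
$$S\,\mathbb E\psi_0^S(\eta_0;1)\le\mathbb EI_{0,S}\le C\sqrt S .$$
This proves (4.9).

*Step 3: the limit.* Apply Theorem 2.2(ii) from time $-KN^2$, with $\rho\equiv R(\lambda)$ and $D=1/R'(\lambda)$. By (4.9) we may then let $K\to\infty$. The limit is
$$\sqrt{2\lambda}\int_{-\infty}^t\int_0^\infty\big(q_{t-s}(x)-q_{-s}(x)\big)\,\mathcal W(ds,dx),\qquad q_r(x)=\frac{e^{-x^2/4Dr}}{\sqrt{\pi Dr}}\,\mathbf 1\{r>0\}.$$
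This Gaussian process has stationary increments. Since $\int_0^\infty q_rq_{r'}\,dx=(\pi D(r+r'))^{-1/2}$, its variance is
$$\frac{2\lambda}{\sqrt{\pi D}}\Big(\sqrt{2t}+\big(2\sqrt t-\sqrt{2t}\big)\Big)=4\lambda\sqrt{R'(\lambda)\,t/\pi}.$$
It is therefore the stated fractional Brownian motion.

*Step 4: removing the centering.* Put $\bar J(c)=\mathbb E[J_T(0)\mid c]$, with $T=tN^2$. In example (P), the argument for (4.8) also applies conditionally on the spatial phase. So $u\mapsto\mathbb E[\lambda-a_u(1)\mid c]$ is periodic with zero average, and $\bar J$ is bounded.

In example (I), $\mathbb E[\bar J\mid U]$ is bounded for the same reason. Let $c'$ be obtained from $c$ by resampling one variable $\gamma=\gamma_{k,x}$ to $\gamma'$. The Efron–Stein inequality and symmetry give
$$\mathbb E\operatorname{Var}(\bar J\mid U)\le\sum_{k,x}\mathbb E\big[(\bar J(c')-\bar J(c))^2;\ \gamma'<\gamma\big].$$
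When $\gamma'<\gamma$, the law of the arrows under $c'$ has a density $L$ with respect to their law under $c$. Its second moment is $\exp(2(\gamma-\gamma')^2/\gamma)\le8$.

Let $y_u(x)$ be the sum of the two jumps of $Z$ caused by moves from $x$ to $x+1$ and from $x$ to $x-1$. Taking the covariation of the density martingale $L_u$ with $Z$, we get
$$\bar J(c')-\bar J(c)=\Big(\frac{\gamma'}\gamma-1\Big)\,\mathbb E\Big[\int L_u\,a_u(x)\,y_u(x)\,du\,\Big|\,c,\gamma'\Big],$$
where the integral is over the unit time interval governed by $\gamma$. By the Cauchy–Schwarz inequality,
$$\mathbb E\operatorname{Var}(\bar J\mid U)\le8\,\mathbb E\int_{-\infty}^T\sum_{x\ge1}a_u(x)\,y_u(x)^2\,du .$$

The two jumps in $y_u(x)$ have the same limit with opposite signs, by Proposition 4.2. Thus $Ny\to0$ boundedly in probability on compact macroscopic regions that avoid the boundary and the times $0$ and $t$.

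Elsewhere the integrand is bounded by twice the corresponding terms of the bracket of $Z$, which (4.7) and (4.9) control in mean. The uniform integrability needed for (4.7) holds here. Indeed, $J_T(0)/N$ has mean zero, tends to zero in probability, and has a uniformly integrable positive part by Lemma 4.1. Hence $\mathbb E\bar J^2=o(N)$, and the proof is complete. ∎

## 5. Discussion and generalizations

**The constants.** The limits depend on the environment only through $R$. The noise strength $2\Phi(\rho)$ is fixed by the jump rates, and $\Phi'(\rho)$ is the diffusion coefficient of a second class particle. For the model of [10] we have $R(\lambda)=\lambda/(1-\lambda)$, and Theorem 2.3 gives the variance $\frac{4\lambda}{1-\lambda}\sqrt{t/\pi}$. Formally putting $1-\lambda$ of order $1/n$ and $t$ of order $n^4$ gives the scale $n^{3/2}$ found there. Our theorems concern fixed $\lambda$ and make no uniform statement as $\lambda\uparrow\lambda_c$.

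**Other rates.** Concavity of $g$ is what makes the response monotone, and the proof does not cover general nondecreasing rates. The condition $\lambda<\lambda_c$ is used to obtain the a priori bound in Lemma 3.4, and we do not claim that it is sharp.

**The stationary field.** Convergence is proved for finite-dimensional distributions. In the stationary regime it is proved for the current at the origin, because the unimodality behind (4.9) is special to that observable. An analogue of (4.9) for smooth test functions would extend Theorem 2.3 to the whole field. It would show that the stationary density fluctuations are a white noise of variance $\lambda R'(\lambda)$. We leave this open.
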